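\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{algorithm}{Algorithm}[section]

\newcommand{\dt}{\Delta t}

\begin{document}

\title{A short proof of unconditional long-time stability of a velocity-vorticity method for the 2D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heister, Olshanskii and Rebholz showed that a finite element velocity-vorticity method for the 2D Navier-Stokes equations, with backward Euler or BDF2 time stepping, has velocity and vorticity bounded in $L^2$ and $H^1$ for all time and every time step, with bounds polynomial in the Reynolds number. We give a shorter proof. The $H^1$ bounds are obtained by applying the $L^2$ estimate to the high modes of the solution and integrating over the cutoff. One argument covers both unknowns, both schemes, and the estimates with and without a logarithm of the mesh size. It uses no discrete Agmon or discrete Sobolev inequality, so the stability bounds hold on arbitrary conforming meshes. The mesh-independent bounds on the gradients of velocity and vorticity also improve, from $O(Re^5)$ and $O(Re^{19})$ to $O(Re^3\sqrt{\ln Re})$ and $O(Re^5\ln Re)$.
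\end{abstract}

\section{Introduction}

This note concerns uniform-in-time bounds for discretizations of the two-dimensional Navier-Stokes equations, written in terms of the velocity $u$, the vorticity $w$ and the Bernoulli pressure $P$:
\begin{equation}\label{NSw}
\begin{split}
u_t-\nu\Delta u+w\times u+\nabla P&=f,\qquad \nabla\cdot u=0,\\
w_t-\nu\Delta w+u\cdot\nabla w&=\nabla\times f .
\end{split}
\end{equation}
Here $w\times u=(-wu_2,wu_1)^T$, and $Re=\nu^{-1}$ is the Reynolds number. With periodic boundary conditions and a bounded force, solutions remain bounded for all time. A scheme meant for long simulations should do the same, preferably for every time step.

Bounds on gradients usually come with a restriction on the time step. This is the case for the implicit Euler scheme of Tone and Wirosoetisno \cite{TW06}, for the vorticity--stream function schemes in \cite{GTWWW12,W12}, and for the BDF2 and DLN schemes in \cite{RT23,BPT26}. Huang, Shen and Wang \cite{HSW26} avoid the restriction by adding scalar auxiliary variables, and obtain their $H^1$ bound from a uniform Gronwall lemma. Heister, Olshanskii and Rebholz \cite{HOR} proved that for \eqref{NSw} two linearly implicit finite element schemes need no restriction, and that the bounds are polynomial in $Re$. Their proof consists of six theorems, three for each scheme. The $H^1$ estimates come from testing with the discrete Stokes and Laplace operators. The resulting nonlinear terms are controlled by two discrete Agmon inequalities and a discrete $W^{1,3}$ inequality, the latter derived from a discrete $W^{1,4}$ inequality. A second set of estimates lowers the powers of $Re$ at the cost of a factor involving $|\ln h|$. The extension to data assimilation by Gardner et al.\ \cite{GLRVZ} relies on the same discrete inequalities, and we know of no proof that avoids them.

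Our proof starts from the identity
\[
\|\nabla x\|^2=\int_0^\infty\|T_\mu x\|^2\,d\mu ,
\]
where $T_\mu$ keeps the discrete eigenmodes with eigenvalue above $\mu$. On these modes the Poincar\'e constant is at most $\mu^{-1/2}$. The $L^2$ stability estimate, applied to $T_\mu x$, therefore gives a bound that is integrable in $\mu$, and this is the $H^1$ estimate. The nonlinear term never has to be bounded in $L^2$, so H\"older's inequality and the ordinary embedding $H^1\subset L^p$ suffice. The velocity and the vorticity are two instances of one linear problem, and the two sets of estimates in \cite{HOR} correspond to $p=6$ and $p=\infty$.

Several ingredients are borrowed. Energy estimates for the high modes of Navier-Stokes solutions are classical; see Foias, Manley and Temam \cite{FMT88}. Integrating them over the cutoff is an elementary substitute for the smoothing estimates of analytic semigroups \cite{Henry}. The BDF2 energy identity is Dahlquist's $G$-stability \cite{HW}, and the device of adding part of the dissipation to the BDF2 energy is taken from \cite{HOR}. What we add is the use of high-mode estimates in place of discrete elliptic regularity.

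Section~\ref{s_prelim} fixes notation and proves the one lemma about time stepping that we need. Section~\ref{s_model} treats the linear problem, and Section~\ref{s_main} deduces the stability theorems. Some statements in \cite{HOR} also carry dissipation terms on their left-hand sides, which we recover in Section~\ref{s_diss}. Two of those terms involve discrete second derivatives. For these two, and nowhere else, we assume the discrete Agmon and $W^{1,4}$ inequalities, as \cite{HOR} does.

\section{Notation and Preliminaries}\label{s_prelim}

Let $\Omega=(0,2\pi)^2$, and write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. Let $Y$ and $Q$ be the spaces of periodic $H^1$ and $L^2$ functions of mean zero, and let $X=Y^2$. On $X$ and $Y$ the Poincar\'e inequality reads $\|v\|\le\|\nabla v\|$. We take any finite-dimensional subspaces $X_h\subset X$, $Q_h\subset Q$, $Y_h\subset Y$, and set
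\[
V_h=\{v\in X_h:\ (\nabla\cdot v,q)=0\ \ \forall q\in Q_h\},\qquad
b^*(u,w,\chi)=(u\cdot\nabla w,\chi)+\tfrac12((\nabla\cdot u)w,\chi).
\]
Integration by parts gives $b^*(u,w,w)=0$. Unless stated otherwise, $C$ is an absolute constant.

For $6\le p\le\infty$, let $S_p$ be the smallest constant such that $\|v\|_{L^p}\le S_p\|\nabla v\|$ for all $v$ in $V_h$ or $Y_h$. For $p<\infty$, Sobolev's inequality on the torus gives $S_p\le C\sqrt p$, whatever the subspaces are. Put $s=2/(p-2)\in[0,\frac12]$ and $\frac1r=\frac12-\frac1p$. H\"older's inequality gives $\|v\|_{L^r}\le\|v\|^{1-s}\|v\|_{L^p}^s$. Hence, for $\phi\in L^2(\Omega)$ and $y,v$ each in $V_h$ or $Y_h$,
\begin{equation}\label{holder}
\int_\Omega|\phi|\,|y|\,|v|\,dx\le\|\phi\|\,\|y\|_{L^p}\|v\|_{L^r}\le S_p^{1+s}\|\phi\|\,\|\nabla y\|\,\|v\|^{1-s}\|\nabla v\|^s .
\end{equation}

For a time step $\dt>0$ and a sequence $(x^n)_{n\ge-1}$, we define a difference quotient, an extrapolation and a decay factor $\rho=(1+\beta)^{-1}$ by
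\begin{align*}
&\text{Euler:}&Dx^n&=\frac{x^n-x^{n-1}}{\dt},&\hat x^n&=x^{n-1},&\beta&=\nu\dt,\\
&\text{BDF2:}&Dx^n&=\frac{3x^n-4x^{n-1}+x^{n-2}}{2\dt},&\hat x^n&=2x^{n-1}-x^{n-2},&\beta&=\min\Big\{\frac12,\frac{\nu\dt}{10}\Big\}.
\end{align*}
Let $E_n=\frac12(\|x^n\|^2+\|\hat x^{n+1}\|^2)$. Expanding the squares shows that
$2\dt(Dx^n,x^n)=E_n-E_{n-1}+c\|x^n-\hat x^n\|^2$, with $c=1$ for Euler and $c=\frac12$ for BDF2. We will use only the consequences
\begin{equation}\label{energy}
E_n-E_{n-1}\le2\dt(Dx^n,x^n),\qquad \tfrac12\|x^n\|^2\le E_n\le3(\|x^n\|^2+\|x^{n-1}\|^2).
\end{equation}

\begin{lemma}\label{decay}
Let $a\ge\frac32\nu$ and $r_n\ge0$. If $2(Dx^n,x^n)+a\|x^n\|^2\le r_n$ for all $n\ge1$, then for all $n\ge1$,
\[
\|x^n\|^2\le6\rho^n(\|x^0\|^2+\|x^{-1}\|^2)+\frac{120}{a}\,r_n^*,\qquad r_n^*:=\max_{1\le k\le n}\rho^{n-k}r_k .
\]
\end{lemma}

\begin{proof}
With $\sigma=a\dt$, \eqref{energy} gives $E_n+\sigma\|x^n\|^2\le E_{n-1}+\dt\,r_n$. For Euler, put $e_n=E_n=\|x^n\|^2$ and $\gamma=\sigma$. For BDF2, put $e_n=E_n+\frac\sigma2\|x^n\|^2$ and $\gamma=\sigma/(6+\sigma)$, so that $\gamma e_n\le\frac\sigma2(\|x^n\|^2+\|x^{n-1}\|^2)$. In both cases
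\[
(1+\gamma)e_n\le e_{n-1}+\dt\,r_n .
\]
Also $\beta\le\frac9{10}\gamma$, since $\gamma\ge\frac32\nu\dt$ for Euler and $\gamma\ge\nu\dt/(4+\nu\dt)$ for BDF2. As $r_{n-1}^*\le(1+\beta)r_n^*$ (with $r_0^*=0$) and $1+\beta+\gamma/10\le1+\gamma$, induction yields
\[
e_n\le\rho^ne_0+10\,\dt\,\gamma^{-1}r_n^* .
\]
This settles the Euler case. For BDF2, insert $e_n\ge\frac{1+\sigma}2\|x^n\|^2$, $e_0\le\frac{6+\sigma}2(\|x^0\|^2+\|x^{-1}\|^2)$ and $\dt\,\gamma^{-1}=(6+\sigma)/a$, and use $6+\sigma\le6(1+\sigma)$.
\end{proof}

\section{A linear model problem}\label{s_model}

Let $H$ be $V_h$ or $Y_h$, and let $x^n\in H$, $n\ge-1$, satisfy
\begin{equation}\label{model}
(Dx^n,v)+b_n(x^n,v)+\nu(\nabla x^n,\nabla v)=(g^n,v)\qquad\forall v\in H,\ n\ge1,
\end{equation}
where the $b_n$ are bilinear forms with $b_n(v,v)=0$. Denote by $G_{-1}$ and $G_0$ the smallest constants such that $|(g^n,v)|\le G_{-1}\|\nabla v\|$ and $|(g^n,v)|\le G_0\|v\|$ for all $n$ and $v\in H$. Set
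\[
I_0=\|x^0\|^2+\|x^{-1}\|^2,\qquad I_1=\|\nabla x^0\|^2+\|\nabla x^{-1}\|^2 .
\]
The Poincar\'e inequality gives $G_{-1}\le G_0$ and $I_0\le I_1$.

\begin{theorem}[Long-time stability of the model problem]\label{thm_model}
For all $\dt>0$ and $n\ge1$,
\begin{equation}\label{modelL2}
\|x^n\|^2\le C\big(\rho^nI_0+\nu^{-2}G_{-1}^2\big).
\end{equation}
Suppose in addition that, for some $K\ge0$ and $s\in[0,\frac12]$,
\begin{equation}\label{bbound}
|b_n(x,v)|\le K\|\nabla x\|\,\|v\|^{1-s}\|\nabla v\|^s\qquad\forall x,v\in H,\ n\ge1 .
\end{equation}
Then, with $R=\sup_{k\ge1}\|x^k\|$,
\begin{equation}\label{modelH1}
\|\nabla x^n\|^2\le C\Big(\rho^nI_1+\nu^{-2}G_0^2+(K/\nu)^{2/(1-s)}R^2\Big).
\end{equation}
\end{theorem}

\begin{proof}
Testing \eqref{model} with $x^n$ and using Young's inequality, we get
\begin{equation}\label{basic}
2(Dx^n,x^n)+\tfrac32\nu\|\nabla x^n\|^2\le2\nu^{-1}G_{-1}^2 .
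\end{equation}
Lemma~\ref{decay} with $a=\frac32\nu$ proves \eqref{modelL2}.

We now repeat this step for the high modes. Choose an $L^2$-orthonormal basis $(\varphi_j)$ of $H$ with $(\nabla\varphi_i,\nabla\varphi_j)=\lambda_j\delta_{ij}$, and let $T_\mu x=\sum_{\lambda_j>\mu}(x,\varphi_j)\varphi_j$. This projection is orthogonal for both $(\cdot,\cdot)$ and $(\nabla\cdot,\nabla\cdot)$, and
\begin{equation}\label{tails}
\mu\|T_\mu x\|^2\le\|\nabla T_\mu x\|^2,\qquad
\int_0^\infty\|T_\mu x\|^2\,d\mu=\sum_j\lambda_j(x,\varphi_j)^2=\|\nabla x\|^2 .
\end{equation}
Fix $\mu\ge1$ and test \eqref{model} with $z^n=T_\mu x^n$. By \eqref{bbound} and \eqref{tails},
\[
(Dz^n,z^n)+\nu\|\nabla z^n\|^2\le\big(\mu^{-1/2}G_0+\mu^{(s-1)/2}K\|\nabla x^n\|\big)\|\nabla z^n\| .
\]
Young's inequality and \eqref{tails} turn this into
\[
2(Dz^n,z^n)+\tfrac32\nu\mu\|z^n\|^2\le4\nu^{-1}\big(\mu^{-1}G_0^2+\mu^{s-1}K^2\|\nabla x^n\|^2\big).
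\]
Put $M_n=\max_{1\le k\le n}\rho^{n-k}\|\nabla x^k\|^2$. Lemma~\ref{decay} with $a=\frac32\nu\mu$ gives
\[
\|T_\mu x^n\|^2\le6\rho^n\big(\|T_\mu x^0\|^2+\|T_\mu x^{-1}\|^2\big)+320\,\nu^{-2}\big(\mu^{-2}G_0^2+\mu^{s-2}K^2M_n\big).
\]
Let $m\ge1$. We integrate this bound over $\mu>m$, and use $\|T_\mu x^n\|\le\|x^n\|$ for $\mu\le m$. By \eqref{tails},
\[
\|\nabla x^n\|^2\le m\|x^n\|^2+6\rho^nI_1+320\,\nu^{-2}G_0^2+640\,(K/\nu)^2m^{s-1}M_n .
\]
Take $m=1+(36K/\nu)^{2/(1-s)}$. The last term is then at most $\frac12M_n$, and the first is at most $\|x^n\|^2+C(K/\nu)^{2/(1-s)}R^2$. Writing $B_n$ for the bracket in \eqref{modelH1} and using \eqref{modelL2}, we obtain
\[
\|\nabla x^n\|^2\le CB_n+\tfrac12M_n\qquad\forall n\ge1 .
\]
For $k\le n$ we have $\rho^{n-k}B_k\le B_n$ and $\rho^{n-k}M_k\le M_n$. Therefore $M_n\le CB_n+\frac12M_n$, and so $\|\nabla x^n\|^2\le M_n\le2CB_n$.
\end{proof}

\section{Backward Euler and second-order methods}\label{s_main}

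The two choices of $D$ and of the extrapolation give Algorithms 3.1 and 4.1 of \cite{HOR}. Throughout, we use the numbering of the arXiv version of that paper.

\begin{algorithm}\label{alg}
Start from $u_h^{-1}=u_h^0\in V_h$ and $w_h^{-1}=w_h^0\in Y_h$. For $n=1,2,\dots$, perform two steps.\\
Step 1: Compute $(u_h^n,P_h^n)\in V_h\times Q_h$ from
\[
(Du_h^n,v)+(\hat w_h^n\times u_h^n,v)-(P_h^n,\nabla\cdot v)+\nu(\nabla u_h^n,\nabla v)=(f^n,v)\qquad\forall v\in X_h .
\]
Step 2: Compute $w_h^n\in Y_h$ from
\[
(Dw_h^n,\chi)+b^*(u_h^n,w_h^n,\chi)+\nu(\nabla w_h^n,\nabla\chi)=(\nabla\times f^n,\chi)\qquad\forall\chi\in Y_h .
\]
\end{algorithm}

On $V_h$ and $Y_h$ these are coercive linear problems, so $u_h^n$ and $w_h^n$ are well defined. The inf-sup condition matters only for the pressure. If the initial interpolant does not lie in $V_h$, we let $u_h^0$ be its $L^2$ projection onto $V_h$, which changes no later velocity or vorticity. (The $H^1$ proofs in \cite{HOR} also presuppose $u_h^0\in V_h$, through the identity $(u_h^0,A_hv)=(\nabla u_h^0,\nabla v)$ for the discrete Stokes operator $A_h$.)

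The force is measured by
\[
F_{-1}=\sup_n\sup_{0\ne v\in V_h}\frac{(f^n,v)}{\|\nabla v\|},\qquad F_0=\sup_n\|f^n\|,\qquad F_1=\sup_n\|\nabla\times f^n\| .
\]
These are controlled by the norms of $f$ in $L^\infty(0,\infty;V_h^*)$, $L^\infty(0,\infty;L^2)$ and $L^\infty(0,\infty;H^1)$ respectively.

\begin{theorem}[Long-time $L^2$ stability of velocity and vorticity]\label{thmL2}
For either scheme, any $\dt>0$ and all $n\ge0$,
\[
\|u_h^n\|^2\le C\big(\rho^n\|u_h^0\|^2+\nu^{-2}F_{-1}^2\big),\qquad
\|w_h^n\|^2\le C\big(\rho^n\|w_h^0\|^2+\nu^{-2}F_0^2\big).
\]
\end{theorem}

\begin{proof}
Step 1, tested in $V_h$, is \eqref{model} with $b_n(x,v)=(\hat w_h^n\times x,v)$, $G_{-1}=F_{-1}$ and $G_0\le F_0$. Step 2 is \eqref{model} in $Y_h$ with $b_n(x,v)=b^*(u_h^n,x,v)$, $G_0\le F_1$ and, after integration by parts, $G_{-1}\le F_0$. Apply \eqref{modelL2}.
\end{proof}

\begin{theorem}[Long-time $H^1$ stability of velocity and vorticity]\label{thmH1}
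Let $6\le p\le\infty$, $s=2/(p-2)$ and $\kappa_p(B)=(S_p^{1+s}B/\nu)^{1/(1-s)}$. Set $C_0=\sup_n\|u_h^n\|$, $C_1=\sup_n\|w_h^n\|$ and $C_2=\sup_n\|\nabla u_h^n\|$. For either scheme, any $\dt>0$ and all $n\ge0$,
\begin{align}
\|\nabla u_h^n\|^2&\le C\big(\rho^n\|\nabla u_h^0\|^2+\nu^{-2}F_0^2+\kappa_p(C_1)^2C_0^2\big),\label{uH1}\\
\|\nabla w_h^n\|^2&\le C\big(\rho^n\|\nabla w_h^0\|^2+\nu^{-2}F_1^2+\kappa_p(C_2)^2C_1^2\big).\label{wH1}
\end{align}
Here $C_0$ and $C_1$ are bounded in terms of the data by Theorem~\ref{thmL2}, and then $C_2$ by \eqref{uH1}.
\end{theorem}

\begin{proof}
We have $\|\hat w_h^n\|\le3C_1$ and $\frac12\|\nabla\cdot u_h^n\|\le\|\nabla u_h^n\|\le C_2$. By \eqref{holder}, condition \eqref{bbound} holds with $K=3S_p^{1+s}C_1$ in Step 1 and with $K=2S_p^{1+s}C_2$ in Step 2. Apply \eqref{modelH1}.
\end{proof}

\begin{remark}[Dependence on $Re$]\label{remRe}
Let $Re\ge1$ and let the data be of order one, so that $C_0,C_1=O(Re)$. Three choices of $p$ are of interest.

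For $p=6$, the last terms in \eqref{uH1} and \eqref{wH1} are at most $C\nu^{-4}C_1^4C_0^2$ and $C\nu^{-4}C_2^4C_1^2$. These are the mesh-independent estimates of \cite[Theorems 3.2, 3.3]{HOR}, without the additional term $\nu^{-6}C_2^6C_1^2$ that appears there.

For $p=\infty$, take finite elements on a quasi-uniform mesh and put $L=1+|\ln h|$. The inverse inequality $S_\infty\le cL^{1/2}$ holds with $c$ independent of $h$ \cite[Section 4.9]{BS}. The last terms become $c^2L\nu^{-2}C_1^2C_0^2$ and $c^2L\nu^{-2}C_2^2C_1^2$, which are the logarithmic estimates of the same two theorems.

For $p=4+2\ell$ with $\ell=1+\ln Re$, we have $\kappa_p(B)=S_p^{1+2/\ell}(B/\nu)^{1+1/\ell}$. Since $S_p\le C\ell^{1/2}$ and $\ell^{1/\ell},\,Re^{1/\ell}\le e$, it follows that $\kappa_p(B)=O(\ell^{1/2}Re\,B)$ whenever $B$ is at most polynomial in $Re$. For both schemes we obtain the following orders.
\begin{center}
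\begin{tabular}{|l|c|c|c|}\hline
 & $\|\nabla u_h^n\|$ & $\|\nabla w_h^n\|$ & discrete spaces\\ \hline
$p=6$ & $Re^5$ & $Re^{13}$ & arbitrary\\
$p=\infty$ & $L^{1/2}Re^3$ & $L\,Re^5$ & quasi-uniform mesh\\
$p=4+2\ell$ & $\ell^{1/2}Re^3$ & $\ell\,Re^5$ & arbitrary\\ \hline
\end{tabular}
\end{center}
The mesh-independent orders in \cite{HOR} are $Re^5$ and $Re^{19}$.
\end{remark}

\begin{remark}[Dependence on the initial data]
The factor $\rho$ is no larger than the decay factor of \cite{HOR} for either scheme. Theorem~\ref{thm_model} allows arbitrary starting values, so it may be applied from any step $N$ on, with all suprema taken over $n\ge N-1$. Let $n\to\infty$ and then $N\to\infty$. The four estimates then hold with the initial terms deleted, and with the left-hand sides and $C_0,C_1,C_2$ replaced by upper limits. Thus the long-time bounds depend only on $\nu$ and $f$.
\end{remark}

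\section{Dissipation terms}\label{s_diss}

The stability proof is complete. It remains to recover the dissipation terms on the left-hand sides of Theorems 3.1 and 4.1--4.3 of \cite{HOR}. Define $A_h:H\to H$ by $(A_hx,v)=(\nabla x,\nabla v)$ for all $v\in H$. This is the discrete Stokes operator on $V_h$, and it equals $-\Delta_h$ on $Y_h$. The standing hypotheses on the finite element spaces in \cite[Section 2]{HOR} include
\begin{equation}\label{mesh}
\|v\|_{L^\infty}\le c\|v\|^{1/2}\|A_hv\|^{1/2}\quad\forall v\in V_h,\qquad
\|\nabla z\|_{L^4}\le c\|\nabla z\|^{1/2}\|A_hz\|^{1/2}\quad\forall z\in Y_h ,
\end{equation}
with $c$ independent of $h$; see also \cite{HR82}.

\begin{proposition}
Let $(x^n,G)$ stand for $(u_h^n,F_{-1})$ or $(w_h^n,F_0)$, and let $n\ge1$. The Euler scheme satisfies
\begin{equation}\label{d1}
\|x^n\|^2+\frac{\nu\dt}2\sum_{k=1}^n\rho^{n-k+1}\|\nabla x^k\|^2\le\rho^n\|x^0\|^2+2\nu^{-2}G^2 ,
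\end{equation}
and the BDF2 scheme satisfies
\begin{equation}\label{d2}
\nu\dt\|\nabla x^n\|^2\le C\rho^n\|x^0\|^2+C(\dt+\nu^{-1})\nu^{-1}G^2 .
\end{equation}
If \eqref{mesh} holds, then the BDF2 scheme also satisfies, with $C$ depending on $c$,
\begin{align*}
\nu\dt\|A_hu_h^n\|^2&\le C\rho^n\|\nabla u_h^0\|^2+C(\dt+\nu^{-1})\big(\nu^{-1}F_0^2+\nu^{-3}C_1^4C_0^2\big),\\
\nu\dt\|A_hw_h^n\|^2&\le C\rho^n\|\nabla w_h^0\|^2+C(\dt+\nu^{-1})\big(\nu^{-1}F_1^2+\nu^{-5}C_2^6C_1^2+\nu^{-3}C_2^4C_1^2\big).
\end{align*}
\end{proposition}

\begin{proof}
By \eqref{basic} and \eqref{energy}, $E_n+\frac32\nu\dt\|\nabla x^n\|^2\le E_{n-1}+2\dt\,\nu^{-1}G^2$. For Euler, the left-hand side is at least $\rho^{-1}\|x^n\|^2+\frac12\nu\dt\|\nabla x^n\|^2$, and iteration gives \eqref{d1}. For BDF2 we have $\rho\ge\frac23$, so bounding $E_{n-1}$ by \eqref{energy} and Theorem~\ref{thmL2} gives \eqref{d2}.

Now assume \eqref{mesh}. We claim that $|b_n(x,v)|\le\Lambda\|x\|^{1-t}\|A_hx\|^t\|v\|$, with $(\Lambda,t)=(CC_1,\frac12)$ for the velocity and $(\Lambda,t)=(CC_2,\frac23)$ for the vorticity. The first case is immediate. In the second, the embeddings $H^1\subset L^6$ and $W^{1,3}\subset L^\infty$ give $|b_n(x,v)|\le CC_2\|\nabla x\|_{L^3}\|v\|$, and, as in \cite{HOR},
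\[
\|\nabla x\|_{L^3}^3\le\|\nabla x\|\,\|\nabla x\|_{L^4}^2\le c^2(x,A_hx)\|A_hx\|\le c^2\|x\|\,\|A_hx\|^2 .
\]
Test \eqref{model} with $2\dt A_hx^n$, apply \eqref{energy} to the sequence $\nabla x^n$, and use Young's inequality:
\[
\nu\dt\|A_hx^n\|^2\le3\big(\|\nabla x^{n-1}\|^2+\|\nabla x^{n-2}\|^2\big)+C\dt\big(\nu^{-1}G_0^2+\nu(\Lambda/\nu)^{2/(1-t)}\|x^n\|^2\big).
\]
Theorem~\ref{thmH1} with $p=6$ bounds the first two terms, which finishes the proof.
\end{proof}

Together with Theorems~\ref{thmL2} and~\ref{thmH1}, this gives all six theorems of \cite{HOR}, up to constant factors independent of $\nu$, $h$, $\dt$, $n$ and the data. In the BDF2 statements there, the constants $C_4,C_5,C_6$ play the roles of our $C_0,C_1,C_2$.

\section{Conclusions and Future Directions}

The long-time $H^1$ stability of the velocity-vorticity method follows from the $L^2$ estimate applied to high modes. It requires only skew-symmetry and the Poincar\'e and Sobolev inequalities. The proof of Theorems~\ref{thmL2} and~\ref{thmH1} therefore applies equally to homogeneous Dirichlet conditions for both unknowns on any bounded planar domain, convex or not, with $\beta$ and $C$ depending on the Poincar\'e constant.

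We do not know whether the orders $Re^3$ and $Re^5$ are sharp. It would also be useful to treat the pressure-dependent vorticity boundary condition used in the computations of \cite{HOR}, which neither that analysis nor ours covers.

\begin{thebibliography}{99}

\bibitem{BPT26}
I.~Barrio Sanchez, W.~Pei and C.~Trenchea.
Long-time $L^2$ \& $H^1$-stability of the family of DLN methods for the two-dimensional incompressible Navier-Stokes equations.
arXiv:2605.04455, 2026.

\bibitem{BS}
S.~C. Brenner and L.~R. Scott.
\emph{The Mathematical Theory of Finite Element Methods}, 3rd ed. Springer, 2008.

\bibitem{FMT88}
C.~Foias, O.~Manley and R.~Temam.
Modelling of the interaction of small and large eddies in two dimensional turbulent flows.
\emph{RAIRO Mod\'el. Math. Anal. Num\'er.}, 22:93--118, 1988.

\bibitem{GLRVZ}
M.~Gardner, A.~Larios, L.~G. Rebholz, D.~Vargun and C.~Zerfas.
Continuous data assimilation applied to a velocity-vorticity formulation of the 2D Navier-Stokes equations.
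arXiv:2006.07295, 2020.

\bibitem{GTWWW12}
S.~Gottlieb, F.~Tone, C.~Wang, X.~Wang and D.~Wirosoetisno.
Long time stability of a classical efficient scheme for two-dimensional Navier-Stokes equations.
\emph{SIAM J. Numer. Anal.}, 50:126--150, 2012.

\bibitem{HW}
E.~Hairer and G.~Wanner.
\emph{Solving Ordinary Differential Equations II}, 2nd ed. Springer, 1996.

\bibitem{HOR}
T.~Heister, M.~A. Olshanskii and L.~G. Rebholz.
Unconditional long-time stability of a velocity-vorticity method for the 2D Navier-Stokes equations.
\emph{Numer. Math.}, 135:143--167, 2017. arXiv:1511.08072.

\bibitem{Henry}
D.~Henry.
\emph{Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Math.\ 840, Springer, 1981.

\bibitem{HR82}
J.~G. Heywood and R.~Rannacher.
Finite element approximation of the nonstationary Navier-Stokes problem, I.
\emph{SIAM J. Numer. Anal.}, 19:275--311, 1982.

\bibitem{HSW26}
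F.~Huang, J.~Shen and X.~Wang.
High-order long-time stable methods for the forced incompressible Navier-Stokes equations.
arXiv:2611.10436, 2026.

\bibitem{RT23}
L.~G. Rebholz and F.~Tone.
Long-time $H^1$-stability of BDF2 time stepping for 2D Navier-Stokes equations.
\emph{Appl. Math. Lett.}, 141:108624, 2023.

\bibitem{TW06}
F.~Tone and D.~Wirosoetisno.
On the long-time stability of the implicit Euler scheme for the two-dimensional Navier-Stokes equations.
\emph{SIAM J. Numer. Anal.}, 44:29--40, 2006.

\bibitem{W12}
X.~Wang.
An efficient second order in time scheme for approximating long time statistical properties of the two dimensional Navier-Stokes equations.
\emph{Numer. Math.}, 121:753--779, 2012.

\end{thebibliography}

\end{document}
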